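\documentclass[aps,twocolumn]{revtex4-1}
\usepackage{amsmath}
\usepackage{bm}

\begin{document}
\title{Nonperturbative limits on the electromagnetic response of hot QCD matter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kinetic models indicate that the electric current in hot QCD matter lags behind Ohm's law and induces only a small magnetic field in heavy-ion collisions. We turn both findings into inequalities that hold to all orders in the strong coupling and for any conductivity $\sigma_{el}$. The current behind a light-like pulse, smoothed over the time $1/(2\pi T)$, is sharply bounded by a Euclidean correlator already known from lattice QCD. At $T=254$ MeV it needs about $0.09\,(\sigma_{el}/\text{MeV})$ fm/$c$ or longer to reach its Ohmic value. For a static medium that starts to conduct at the collision, the magnetic field induced by ultrarelativistic nuclei, averaged over a time $\bar t\ge1/(2\pi T)$, obeys $e\bar B\le 2Z\alpha W\min(1,\bar t/b)$. Here $b$ is the impact parameter and $W=\lambda\,(47\text{ MeV})^2$ is the maximum of the same correlator over the photon virtuality. The factor $\lambda\ge1$ remains to be computed on the lattice and is below 1.6 for free quarks. Around 0.5 fm/$c$ the induced field is at least about $90/\lambda$ times weaker than the conventional Ohmic result. Within kinetic theory, we show that the Drude model bounds the averaged field from above for every collision operator.
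\end{abstract}

\maketitle

In a noncentral heavy-ion collision the passing protons produce a magnetic field $eB$ of a few $m_\pi^2$ at RHIC and over ten times more at the LHC~\cite{Skokov,Deng}. This field may drive the chiral magnetic effect~\cite{CME}, separate the directed flows of $D$ and $\bar D$ mesons~\cite{Das}, and polarize $\Lambda$ and $\bar\Lambda$ hyperons differently~\cite{MS}. Such signals build up over time, whereas the vacuum field decays within about $0.06$ fm/$c$. Their size therefore depends on the current that the decaying field drives in the quark-gluon plasma (QGP).

Early calculations used Ohm's law in a medium that is present at all times~\cite{Tuchin13,GKR}. Wang, Zhao, Greiner, Xu and Zhuang~\cite{Wang} pointed out that the current needs a time $\tau_j$ to build up, and called the response incomplete. In a parton cascade with isotropic cross sections, started at the moment of the collision, they found a magnetic field two orders of magnitude below the Ohmic one. Other kinetic studies have included the expansion~\cite{Yan,Shovkovy} or the wave-number dependence of the conductivity~\cite{Grayson}. The initial value problem was solved with Ohm's law in Refs.~\cite{McLerran,Tuchin16}, and most recently with the Drude model by Mr\'owczy\'nski and Pylak~\cite{MP}.

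All of these works assume either Ohm's law or quasiparticles with a specified collision term. Neither assumption is under control at $T\approx250$ MeV, where estimates of $\sigma_{el}/T$ range from $0.001$ to $0.4$~\cite{Wang}. That the field stays small at strong coupling was expected in Ref.~\cite{Wang}, but not shown. In this Letter we bound the current and the induced field without either assumption. The results are Eqs.~(\ref{jbound}) and (\ref{Bbound}).

The Drude model shows what to look for. There a short electric pulse leaves the current $\omega_p^2e^{-t/\tau_j}\int E\,dt$, where $\omega_p$ is the plasma frequency. Collisions can only reduce this current, so a constant field cannot produce the Ohmic value before
\begin{equation}
\tau_j=\sigma_{el}/\omega_p^2 .
\label{drude}
\end{equation}
With $\omega_p^2=\sum_iq_i^2n_i/(3T)$ this is the estimate of Ref.~\cite{Wang}. In a field theory one would like to replace $\omega_p^2$ by the frequency integral of the conductivity at zero momentum. That integral diverges because of pair creation, and subtracting the vacuum part destroys its positivity. The vacuum, however, absorbs nothing at light-like or spacelike momenta. We therefore work at fixed photon virtuality.

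Consider homogeneous, electrically neutral QCD matter in equilibrium, with $e^2=4\pi\alpha$. A weak transverse potential ${\bf A}\propto e^{st+i{\bf k}\cdot{\bf x}}$ induces the current ${\bf j}=-\Pi(s,Q^2){\bf A}$, where $Q^2=s^2+k^2$. We take $\Pi$ to order $e^2$ and to all orders in $\alpha_s$. At a real frequency, $s=0^+-i\nu$, the absorptive conductivity ${\rm Re}\,\sigma_T(\nu,k)={\rm Re}(\Pi/s)$ is nonnegative in any thermal state. For $Q^2\ge0$ one has the once-subtracted dispersion relation
\begin{align}
D(s,Q^2)&\equiv\Pi(s,Q^2)-\Pi(0,Q^2)\nonumber\\
&=\int_0^\infty d\mu_Q(\nu)\,\frac{s^2}{s^2+\nu^2},
\label{disp}
\end{align}
with the positive measure
\begin{equation}
d\mu_Q=\frac2\pi\,{\rm Re}\,\sigma_T\big(\nu,\sqrt{\nu^2+Q^2}\big)\,d\nu .
\end{equation}
It is due to Meyer~\cite{Meyer} for $Q^2=0$ and to C\`e {\it et al.}~\cite{DIS} for $Q^2>0$. A ballistic medium corresponds to a point mass at $\nu=0$.

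Let us recall why Eq.~(\ref{disp}) holds. By microcausality, $\Pi$ is analytic for ${\rm Re}\,s>|{\rm Im}\,k|$. Put $s=Q\cosh y$ and $k=iQ\sinh y$. In the strip $|{\rm Im}\,y|<\pi/2$ the inequality is satisfied, and $s$ covers the right half-plane. Since $\Pi$ is even in $k$, it is a single-valued analytic function of $s$ there. The edges of the strip are the real spacelike momenta, and Eq.~(\ref{disp}) is the Poisson formula for $D/s$. As in Refs.~\cite{Meyer,DIS}, we assume that one subtraction suffices, i.e., that $\Pi$ grows more slowly than $s^2$ at fixed $Q^2$.

The function $D$ vanishes in the vacuum, where $\Pi$ depends only on $Q^2$, and it is ultraviolet finite. At the first Matsubara frequency, $\omega_1=2\pi T$, it is the difference of two Euclidean correlators,
\begin{equation}
m^2(Q^2)\equiv D(\omega_1,Q^2).
\end{equation}
For $Q<\omega_1$ one of them has imaginary spatial momentum, which is accessible on the lattice~\cite{Meyer,CePoS}. The integrand of Eq.~(\ref{disp}) increases with $s$, so
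\begin{equation}
0\le D(s,Q^2)\le m^2(Q^2)\qquad\text{for }0<s\le\omega_1 .
\label{ceiling}
\end{equation}
We define
\begin{equation}
m_*^2=m^2(0),\qquad W=\sup_{Q^2\ge0}m^2(Q^2)\equiv\lambda m_*^2 .
\end{equation}
The supremum is finite, because the operator product expansion makes $m^2(Q^2)$ vanish at large $Q^2$.

The light-like value has been computed in the continuum limit of two-flavor lattice QCD at $T\approx254$ MeV~\cite{Ce}. These are the flavor content and, to 1 MeV, the temperature of Ref.~\cite{Wang}. The result is $-H_E(\omega_1)=0.670(6)\,T^2$ for one transverse component of the isovector current, normalized so that free quarks give $T^2/2$. Neglecting quark-disconnected diagrams, we have
\begin{equation}
m_*^2=-\tfrac59e^2H_E(\omega_1)\approx(47\text{ MeV})^2 .
\label{lattice}
\end{equation}

We first consider the current driven by a plane pulse $E_x=B_y=E(u)$, with $u=t-z$. The field of a fast nucleus at a distance $d$ has a virtuality of order $1/d^2\ll T^2$, so it probes this light-like response~\cite{Grayson}. There is no Meissner effect, hence $\Pi(0,0)=0$. Equation~(\ref{disp}) then gives $j(u)=\int du'\,g(u-u')E(u')$, with
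\begin{equation}
g(u)=\theta(u)\int_0^\infty d\mu_0(\nu)\cos\nu u .
\label{kernel}
\end{equation}
The thermal photon emission rate per unit volume is $d\Gamma=\nu^2\,{\rm Re}\,\sigma_T(\nu,\nu)\,d\nu/[\pi^2(e^{\nu/T}-1)]$~\cite{Meyer}. Thus $d\mu_0=2\pi\nu^{-2}(e^{\nu/T}-1)\,d\Gamma$, and the buildup of the current is a cosine transform of the photon spectrum.

Hard photons make $g$ singular at $u=0$. We therefore smooth over the thermal time $1/\omega_1=0.12$ fm/$c$, and denote by a hat the convolution with $(\omega_1/2)e^{-\omega_1|u|}$. Carrying out the convolution for each $\nu$ gives
\begin{align}
\hat g(u)=\int_0^\infty&\frac{\omega_1^2\,d\mu_0(\nu)}{\omega_1^2+\nu^2}\nonumber\\
&\times\Big[\theta(u)\cos\nu u-\tfrac12{\rm sgn}(u)\,e^{-\omega_1|u|}\Big].
\end{align}
The bracket is largest at $\nu=0$, where it equals $\hat\theta(u)$. The measure in front of it has total weight $m_*^2$. Hence $\hat g\le m_*^2\hat\theta$, and every pulse with $E\ge0$ obeys
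\begin{equation}
\hat\jmath(u)\le m_*^2\int_{-\infty}^u du'\,\hat E(u')
\label{jbound}
\end{equation}
at all $u$. In this sense hot QCD matter never responds faster than a collisionless plasma with plasma frequency $m_*$. Equality is approached when the weight of $\mu_0$ is concentrated at small $\nu$. This is compatible with any $\sigma_{el}$, which fixes only the density of $\mu_0$ at $\nu=0$. The bound therefore cannot be improved from a knowledge of $m_*$ and $\sigma_{el}$ alone.

For a field that jumps from zero to a constant $E_0$ at $u=0$, Eq.~(\ref{jbound}) gives, for $u>0$,
\begin{equation}
\frac{\hat\jmath(u)}{\sigma_{el}E_0}\le\frac1{\tau_*}\Big(u+\frac{e^{-\omega_1u}}{2\omega_1}\Big),
\qquad \tau_*=\frac{\sigma_{el}}{m_*^2}.
\label{taustar}
\end{equation}
This is the nonperturbative form of Eq.~(\ref{drude}). For $\sigma_{el}=5.8$ and $11.6$ MeV, the values used in Ref.~\cite{Wang}, we obtain $\tau_*=0.52$ and $1.04$ fm/$c$. The kinetic estimates were $0.86$ and $1.72$ fm/$c$, so no strong-coupling effect can undercut them by more than a factor of about 1.7. For a pulse rising as $e^{\omega_1u}$ we even have an equality without smoothing, $j/(\sigma_{el}E)=1/(\omega_1\tau_*)$. The current is then $24\%$ and $12\%$ of its Ohmic value, respectively.

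We now turn to the magnetic field, in the geometry of Refs.~\cite{Wang,MP}. Two point charges $Ze$ move along $\pm z$ at $x=\mp d$, with $d=b/2$, and we take their Lorentz factor $\gamma$ to infinity. The vacuum field at the origin is $B_y=I\delta(t)$, with $I=Ze/(\pi d)$. A static, homogeneous medium starts to conduct at $t=0$.

Without quasiparticles, this initial condition needs a definition. We write $\Pi=\Pi(0,Q^2)+D$, which is the only way to split off a Lorentz-invariant term and leave no static response. The term $\Pi(0,Q^2)$ contains the vacuum polarization and the static magnetic susceptibility. It is analytic off the negative $Q^2$ axis, where the static screening states lie, so both terms are causal. It is also proportional to $Q^2$, so it acts on $\partial_\mu F^{\mu\nu}$ and draws no current from the vacuum field away from the charges. We keep it at all times. The conduction term $D$ is switched on:
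\begin{equation}
{\bf j}_T(t,{\bf k})=\int_0^tdt'\,\sigma(t-t',k)\,{\bf E}_T(t',{\bf k}),
\label{switch}
\end{equation}
where $\sigma(t,k)$ has the Laplace transform $D/s$. For Ohm's law and for kinetic theory $\Pi(0,Q^2)=0$. Equation~(\ref{switch}) is then the initial condition of Refs.~\cite{McLerran,Wang,MP}.

The vacuum field of the first charge is
\begin{equation}
B^{\rm vac}_y(t,{\bf k})=-iZe\,\frac{k_x}{k_\perp^2}\,e^{ik_xd-ik_zt}.
\end{equation}
The induced field $\delta{\bf B}={\bf B}-{\bf B}^{\rm vac}$ obeys $(\partial_t^2+k^2)\delta{\bf B}=i{\bf k}\times{\bf j}$, and it vanishes at $t=0$ together with its time derivative. We insert Eq.~(\ref{switch}), use $i{\bf k}\times{\bf E}=-\partial_t{\bf B}$, and take the Laplace transform, as in the one-sided Fourier method of Ref.~\cite{MP}. The result is
\begin{equation}
s\,\delta\tilde B_y=h\,\frac{ik_z}{s+ik_z}\,B_y^{\rm vac}(0,{\bf k}),\qquad h=\frac{D}{Q^2+D}.
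\label{laplace}
\end{equation}
With $\Pi(0,Q^2)$ included, the denominator of $h$ is the full inverse photon propagator. It has no zeros at ${\rm Re}\,s>0$ in a stable medium, so the transform converges for all $s>0$. We have omitted $\Pi(0,Q^2)/Q^2=O(\alpha)$ against unity, which is of the same order as the neglected QED corrections to $\Pi$.

For real $s=1/\bar t$, Eq.~(\ref{laplace}) determines the time average
\begin{equation}
\bar B(\bar t)=\int_0^\infty\frac{dt}{\bar t}\,e^{-t/\bar t}\,\delta B_y(t,{\bf x}=0).
\end{equation}
The two charges contribute equally at the origin. Averaging over the azimuth of ${\bf k}$ and over the sign of $k_z$, we find
\begin{equation}
\bar B=2Ze\int\frac{d^3k}{(2\pi)^3}\,\frac{J_1(k_\perp d)}{k_\perp}\,\frac{k_z^2}{s^2+k_z^2}\,h .
\label{B3d}
\end{equation}

Since the Bessel function oscillates, a bound on $h$ does not yet bound $\bar B$. The key step is that the integral over the polar angle is positive. With $x=k_\perp/k$ and $a=s/k$, Eq.~(\ref{B3d}) reads
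\begin{equation}
\bar B=\frac{Id}{\pi}\int_0^\infty\! dk\,k\,h\int_0^1\!dx\,J_1(kdx)\,\frac{\sqrt{1-x^2}}{a^2+1-x^2}.
\end{equation}
We insert the elementary identity
\begin{equation}
\frac{\sqrt{1-x^2}}{a^2+1-x^2}=\int_x^1\frac{a\,\xi\,d\xi}{(a^2+1-\xi^2)^{3/2}\sqrt{\xi^2-x^2}},
\end{equation}
exchange the $x$ and $\xi$ integrals, and use
\begin{equation}
\int_0^\xi\frac{J_1(kdx)\,dx}{\sqrt{\xi^2-x^2}}=\frac{1-\cos(kd\xi)}{kd\xi}.
\end{equation}
With $p=k\xi$ this yields
\begin{align}
\bar B&=\frac I\pi\int_0^\infty dk\,{\cal K}(k)\,\frac{D(s,s^2+k^2)}{s^2+k^2+D(s,s^2+k^2)},
\label{positive}\\
{\cal K}(k)&=sk\int_0^kdp\,\frac{1-\cos pd}{(s^2+k^2-p^2)^{3/2}}\ \ge0 .\nonumber
\end{align}
Hence $\bar B$ is nonnegative and increases with the conductivity $D/s$ at every wave number. At $s=\omega_1$, Eq.~(\ref{positive}) expresses $\bar B$ entirely through Euclidean data.

For $\bar t\ge1/\omega_1$, Eq.~(\ref{ceiling}) allows us to replace $D$ by $m^2(Q^2)$, and then by the constant $W$. For constant $D$ the $k_\perp$ integral in Eq.~(\ref{B3d}) can be done, and we obtain
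\begin{equation}
\bar B\le IW\int_{-\infty}^\infty\frac{dk_z}{2\pi}\,\frac{k_z^2}{s^2+k_z^2}\,\frac{1-Md\,K_1(Md)}{M^2},
\label{sharp}
\end{equation}
with $M^2=s^2+k_z^2+W$. This bound is sharp, since a local collisionless plasma with $\omega_p^2=W$ attains it.

Two estimates simplify it. The last factor is at most $1/(s^2+k_z^2)$, so the integral is at most $1/(4s)$. The same factor equals $d^2\int_0^1d\xi\,\xi K_0(Md\xi)$, which decreases with $M$. Replacing $M$ by $|k_z|$ and $k_z^2/(s^2+k_z^2)$ by one shows that the integral is also at most $d/2$. With $eI=8Z\alpha/b$ we arrive at
\begin{equation}
0\le e\bar B(\bar t)\le2Z\alpha\,W\min\Big(1,\frac{\bar t}{b}\Big).
\label{Bbound}
\end{equation}
The conductivity and the collision mechanism have dropped out. The first branch does not depend on the position of the charges either. By superposition, $|e\bar B|\le2Z\alpha W$ then holds for any transverse charge distribution of the nuclei and anywhere in the plane $z=0$. For gold nuclei and Eq.~(\ref{lattice}), this ceiling is $0.13\,\lambda\,m_\pi^2$.

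If the medium does admit a kinetic description, Eq.~(\ref{positive}) gives a bound for all $\bar t>0$ without Euclidean input. Let ${\cal C}\ge0$ be any self-adjoint, rotationally invariant linearized collision operator. The scalar product is a sum over species and momenta with the weight $-\partial f_0/\partial p_0$, where $f_0$ is the equilibrium distribution. For ${\bf k}$ along $z$, with $S=q_iv_x$ and $L=s+{\cal C}$, the Boltzmann equation gives
\begin{equation}
D/s=\langle S,\chi\rangle,\qquad (L+ikv_z)\chi=S .
\end{equation}
Moreover, $\langle S,S\rangle=\omega_p^2$ and $\langle S,{\cal C}^{-1}S\rangle=\sigma_{el}$. By symmetry under $k\to-k$, $\langle S,\chi\rangle$ is real and hence equals $\langle\chi,L\chi\rangle\ge0$. The Cauchy--Schwarz inequality $\langle S,\chi\rangle^2\le\langle S,L^{-1}S\rangle\langle\chi,L\chi\rangle$ then gives $D/s\le\langle S,L^{-1}S\rangle$.

The right-hand side is $\omega_p^2$ times the mean of $\tau/(1+s\tau)$, where $\tau$ runs over the spectrum of ${\cal C}^{-1}$ in the state $S$. This function is concave, and the mean of $\tau$ is the $\tau_j$ of Eq.~(\ref{drude}). Jensen's inequality gives $D\le s\sigma_{el}/(1+s\tau_j)$, which is the Drude value. Therefore
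\begin{equation}
e\bar B(\bar t)\le2Z\alpha\,\frac{\sigma_{el}}{\bar t+\tau_j}\min\Big(1,\frac{\bar t}{b}\Big).
\label{kinetic}
\end{equation}
At given $\sigma_{el}$ and $\omega_p$, neither the form of the collision term nor spatial dispersion can raise $\bar B$ above the Drude result.

At short times the collisions drop out altogether. Put $k=s\kappa$ and let $s\to\infty$. For massless quarks $D$ tends to $\frac32\omega_p^2\int_0^1dc\,(1-c^2)/(1+\kappa^2c^2)$, and ${\cal K}$ tends to $\kappa^2/(1+\kappa^2)$. The bounds $D\le\omega_p^2$ and ${\cal K}\le2\kappa^2/(1+\kappa^2)$ allow the limit to be taken inside Eq.~(\ref{positive}). Using $\int_0^\infty d\kappa\,\kappa^2(1+\kappa^2)^{-2}(1+c^2\kappa^2)^{-1}=\pi/[4(1+c)^2]$, we find
\begin{equation}
e\bar B\to\tfrac32(2\ln2-1)\;2Z\alpha\,\omega_p^2\,\frac{\bar t}{b}\qquad(\bar t\to0).
\end{equation}
This accounts for the early insensitivity to the cross section seen in Ref.~\cite{Wang}. It also shows that the Drude model overestimates the initial slope by a factor of 1.7.

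For a comparison with the conventional Ohmic result we need a time window that excludes the pulse at $t=0$. We use the normalized positive weight
\begin{equation}
w(t)=\frac{e^{-t/\bar t}-e^{-\omega_1t}}{\bar t-1/\omega_1},
\end{equation}
and denote the corresponding average by $\langle B\rangle$. For $\gamma\to\infty$ the vacuum field does not contribute to it. Since $\bar B(1/\omega_1)\ge0$,
\begin{equation}
\langle B\rangle\le\frac{\bar B(\bar t)}{1-1/(\omega_1\bar t)} .
\label{window}
\end{equation}
In an Ohmic medium present at all times, the field is $B_y=I\sigma_{el}d^2e^{-\sigma_{el}d^2/4t}/(4t^2)$~\cite{Tuchin13,Grayson}. Its Laplace transform is $I\zeta K_1(\zeta)$, with $\zeta=d\sqrt{\sigma_{el}s}$. For an Ohmic medium that starts at $t=0$, Eq.~(\ref{sharp}) is an equality with $W$ replaced by $\sigma_{el}s$. It gives $\bar B=\frac I2(\sqrt{s^2+\sigma_{el}s}-s)$, up to terms exponentially small in $sd$.

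\begin{table}[t]
\caption{The averaged field $e\langle B\rangle$ in MeV$^2$, evaluated from the closed formulas in the text for $Z=79$, $b=7.6$ fm, $T=254$ MeV and $\bar t=0.5$ fm/$c$. The third row uses Eq.~(\ref{kinetic}) with $\omega_p=36.5$ MeV, as in Ref.~\cite{Wang}. The last row uses Eqs.~(\ref{lattice}) and (\ref{Bbound}).}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{lccc}
$\sigma_{el}$ (MeV) & 5.8 & 11.6 & 100\\
\hline
Ohm, all times & $2.0\times10^4$ & $2.0\times10^4$ & $3.6\times10^3$\\
Ohm, from $t=0$ & $1.7\times10^2$ & $3.4\times10^2$ & $2.8\times10^3$\\
Any collision term & $\le85$ & $\le104$ & $\le130$\\
Any coupling & $\le222\lambda$ & $\le222\lambda$ & $\le222\lambda$
\end{tabular}
\end{ruledtabular}
\end{table}

Table~\ref{tab} shows the results for the collision geometry of Ref.~\cite{Wang}. For the two conductivities used there, the field lies below the conventional one by a factor of at least 190 for every collision term. At any coupling the factor is at least about $90/\lambda$.

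The table also separates two causes of the suppression. At small $\sigma_{el}$ most of it comes from the late start of the medium, in line with Refs.~\cite{McLerran,MP}, and it occurs even with Ohm's law. At the upper end of the quoted conductivities, $\sigma_{el}\approx0.4\,T$, the late start hardly matters. There the finite response time keeps the field small.

The scope of these results deserves comment. The current bound (\ref{jbound}) needs only $m_*$, which is known. The field bound (\ref{Bbound}) also needs $\lambda$, for which we know of no lattice determination. It can be obtained from the correlators studied in Refs.~\cite{CePoS,Ce} without an inverse problem. The conventional Ohmic field would be allowed only if $\lambda$ were about 90 or more.

Free massless quarks give a far smaller value. Let $N=3\sum_fq_f^2$. The one-loop thermal part of $\Pi$~\cite{Meyer} tends to $m_*^2=NT^2/6$ for $s\to\infty$ at fixed $Q^2$. At $s=0$ it equals $-(N/\pi^2)\int_0^\infty dp\,p\,n_F(p)F(Q/2p)$, where $n_F$ is the Fermi distribution and
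\begin{equation}
F(x)=\frac12\Big(x+\frac1x\Big)\ln\Big|\frac{1+x}{1-x}\Big|-1=F(1/x).
\end{equation}
For $x<1$ we have $F=\sum_{n\ge1}4nx^{2n}/(4n^2-1)$, so $F\ge0$ and $\int_0^\infty F\,dx/x=2$. Because $D$ increases with $s$, and $p^2n_F<0.49\,T^2$,
\begin{equation}
W\le m_*^2+\frac{2N}{\pi^2}\max_p\big(p^2n_F\big)<1.6\,m_*^2 .
\end{equation}
This suggests that $\lambda$ is of order one also in the interacting theory, but does not prove it.

The lattice input refers to two flavors with heavier than physical masses, while the inequalities hold for any quark content. Linear response is appropriate, since a nucleus at $d=3.8$ fm transfers at most about 40 MeV to a quark. The field bounds concern time averages at $\gamma\to\infty$. At finite $\gamma$ the tail of the vacuum field must be added, and at RHIC it dominates until about $0.5$ fm/$c$~\cite{Wang,MP}. Finally, we have kept the static equilibrium medium and the sudden onset of Ref.~\cite{Wang}. Equation~(\ref{switch}) idealizes the first $1/T$ or so of the evolution. Longitudinal expansion is found to lower the field further~\cite{Zakharov}, but our derivation does not cover it.

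To summarize, the incomplete electromagnetic response of hot QCD matter follows from causality and the positivity of absorption, without a quasiparticle picture. A published lattice correlator sets a sharp limit on how fast the current can rise behind the field of a passing nucleus. The same correlator, continued to spacelike momenta, limits the time-averaged induced magnetic field for every conductivity and every coupling. A lattice computation of its virtuality dependence would fix the one remaining number in that limit.

\begin{thebibliography}{99}
\bibitem{Skokov} V.~Skokov, A.~Y.~Illarionov and V.~Toneev, Int. J. Mod. Phys. A \textbf{24}, 5925 (2009).
\bibitem{Deng} W.~T.~Deng and X.~G.~Huang, Phys. Rev. C \textbf{85}, 044907 (2012).
\bibitem{CME} K.~Fukushima, D.~E.~Kharzeev and H.~J.~Warringa, Phys. Rev. D \textbf{78}, 074033 (2008).
\bibitem{Das} S.~K.~Das, S.~Plumari, S.~Chatterjee, J.~Alam, F.~Scardina and V.~Greco, Phys. Lett. B \textbf{768}, 260 (2017).
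\bibitem{MS} B.~M\"uller and A.~Sch\"afer, Phys. Rev. D \textbf{98}, 071902 (2018).
\bibitem{Tuchin13} K.~Tuchin, Adv. High Energy Phys. \textbf{2013}, 490495 (2013); Phys. Rev. C \textbf{88}, 024911 (2013).
\bibitem{GKR} U.~G\"ursoy, D.~Kharzeev and K.~Rajagopal, Phys. Rev. C \textbf{89}, 054905 (2014).
\bibitem{Wang} Z.~Wang, J.~Zhao, C.~Greiner, Z.~Xu and P.~Zhuang, Phys. Rev. C \textbf{105}, L041901 (2022).
\bibitem{Yan} L.~Yan and X.~G.~Huang, arXiv:2104.00831.
\bibitem{Shovkovy} I.~A.~Shovkovy, arXiv:2210.00691.
\bibitem{Grayson} C.~Grayson, M.~Formanek, J.~Rafelski and B.~M\"uller, Phys. Rev. D \textbf{106}, 014011 (2022), arXiv:2204.14186.
\bibitem{McLerran} L.~McLerran and V.~Skokov, Nucl. Phys. A \textbf{929}, 184 (2014).
\bibitem{Tuchin16} K.~Tuchin, Phys. Rev. C \textbf{93}, 014905 (2016).
\bibitem{MP} S.~Mr\'owczy\'nski and M.~Pylak, arXiv:2611.16904.
\bibitem{Meyer} H.~B.~Meyer, Eur. Phys. J. A \textbf{54}, 192 (2018), arXiv:1807.00781.
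\bibitem{DIS} M.~C\`e, T.~Harris, H.~B.~Meyer and A.~Toniato, JHEP \textbf{03}, 035 (2021), arXiv:2012.07522.
\bibitem{CePoS} M.~C\`e {\it et al.}, arXiv:2112.00450.
\bibitem{Ce} M.~C\`e, T.~Harris, A.~Krasniqi, H.~B.~Meyer and C.~T\"or\"ok, Phys. Rev. D \textbf{109}, 014507 (2024), arXiv:2309.09884; see also A.~Krasniqi, M.~C\`e, T.~Harris, R.~J.~Hudspith and H.~B.~Meyer, arXiv:2505.10295.
\bibitem{Zakharov} B.~G.~Zakharov, Phys. Lett. B \textbf{737}, 262 (2014).
\end{thebibliography}
\end{document}
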